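\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CH}{\mathcal H}
\newcommand{\CI}{\mathcal I}
\newcommand{\CM}{\mathcal M}
\newcommand{\ee}{\mathfrak e}
\newcommand{\vv}{\mathfrak v}
\newcommand{\jj}{\mathrm j}
\newcommand{\e}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\PV}{\mathrm{P.V.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Mixed False Modular Forms of Weight at Most One Half]{Fourier Coefficients of Mixed False Modular Forms of Weight at Most One Half}
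\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Rademacher-type exact formulae for mixed false modular forms of arbitrary rank, depth, and unitary multiplier system, in every real weight at most $\frac12$. The bound $\frac12$ is optimal. In particular, Cesana's formula in weight zero holds without any of its restrictions. The main tool is a mean square bound for sums of Kloosterman sums.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Inserting sign factors into a theta series produces a \emph{false theta function}. With $e(x):=e^{2\pi ix}$ and $q^x:=e(x\tau)$, the basic examples are
\[
F_{j,N}(\tau):=\sum_{m\equiv j\ (\mathrm{mod}\ 2N)}\sgn(m)\,q^{\frac{m^2}{4N}},
\]
where $\sgn(0):=0$. Bringmann and Nazaroglu \cite{BN} constructed modular completions of such functions. With these they carried the exact formulae of Rademacher and Zuckerman \cite{Ra,RZ} over to a \emph{mixed false modular form} of negative weight, that is, to a product of a false theta function and a modular form.

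Cesana \cite{Ce} reached weight zero. For $1\le j\le N-1$ she considered
\[
\CA_{j,N}(\tau):=\frac{F_{j,N}(\tau)}{\eta(\tau)}=:\sum_{n\in\Z}a_{j,N}(n)q^{\tilde n},\qquad \tilde n:=n+\frac{j^2}{4N}-\frac1{24},
\]
which are characters of singlet vertex algebras \cite{CM}. She proved an exact formula for $a_{j,N}(n)$ when $n\geq1$ and $\sqrt{N/6}\notin\Z$, and asked whether the second condition can be dropped. Bringmann, Kaszian, Milas, and Nazaroglu developed the modular theory in higher rank \cite{BKMN1,BKMN2}, and in \cite{BKMN1} they proposed extending the exact formulae to rank two. Our aim is to treat all ranks and to find out up to which weight such formulae hold.

For coprime $h$ and $k\geq1$, choose $h'$ with $hh'\equiv-1\pmod k$ and let $M_{h,k}:=\left(\begin{smallmatrix}h'&-(hh'+1)/k\\k&-h\end{smallmatrix}\right)$. We write $\jj(M,\tau)$ for the usual automorphy factor of $M\in\Gamma:=\mathrm{SL}_2(\Z)$, so that $\jj(M_{h,k},\tau)=k\tau-h$. Powers are principal. For $\alpha>0$ and $x>0$ set
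\[
\CI_\alpha(x,y):=\sum_{l\ge0}\frac{(2\pi x)^{l+\alpha}(2\pi y)^l}{l!\,\Gamma(l+\alpha+1)},
\]
and set $\CI_\alpha(x,y):=0$ for $x\le0$. This function is entire in $y$. For $x,y>0$ it equals $(x/y)^{\alpha/2}I_\alpha(4\pi\sqrt{xy})$, where $I_\alpha$ is the $I$-Bessel function.

Let $\nu_\eta$ be the multiplier of $\eta$. Let $\psi_{j,b}(N,M)$, for $1\le j,b\le N-1$, be the entries of the multiplier of the weight $\frac32$ form with components $\sum_{m\equiv j\,(2N)}mq^{m^2/4N}$. Cesana's Kloosterman sums are
\[
K_{k,j,N}(n,b,m):=\sum_{\substack{h\ (\mathrm{mod}\ k)\\\gcd(h,k)=1}}\nu_\eta(M_{h,k})\,\psi_{j,b}\big(N,M_{h,k}^{-1}\big)\,e\bigg(\frac{\big(N(m+\frac b{2N})^2-\frac1{24}\big)h'-\tilde nh}{k}\bigg).
\]
Our first theorem says that her formula always holds.

\begin{theorem}\label{T:singlet}
For all $N\ge2$, $1\le j\le N-1$, and $n\in\Z$ we have
\begin{multline*}
a_{j,N}(n)=-2\pi i\sum_{k\ge1}\sum_{b=1}^{N-1}\sum_{m=0}^{k-1}\frac{K_{k,j,N}(n,b,m)}{k^3}\\
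\times\PV\int_\R\CI_1\Big(\frac1{24}-Nx^2,\frac{\tilde n}{k^2}\Big)\cot\Big(\frac\pi k\Big(m+\frac b{2N}-x\Big)\Big)dx .
\end{multline*}
\end{theorem}

We turn to the general setting. A \emph{multiplier} of weight $w\in\R$ is a map $\rho$ from $\Gamma$ to the unitary group of a finite-dimensional Hermitian space such that $\rho(M)\jj(M,\tau)^w$ is a cocycle. We call it a \emph{multiplier system} of weight $w$ if this cocycle is the identity at $-I$. For $\mu\in\R$ let $\Pi_\mu$ be the orthogonal projection onto the $e(\mu)$-eigenspace of $\rho\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. It vanishes outside finitely many classes of $\mu$ modulo $1$. The \emph{Kloosterman sums} of $\rho$ are the operators
\[
K_\rho(\mu,n;k):=\sum_{\substack{h\ (\mathrm{mod}\ k)\\\gcd(h,k)=1}}\Pi_n\,\rho(M_{h,k})^{-1}\,\Pi_\mu\;e\Big(\frac{\mu h'-nh}{k}\Big).
\]
The summands do not depend on the representatives $h$ and $h'$.

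Let $L$ be an even positive definite lattice of rank $r\geq1$, with quadratic form $Q(x):=\frac12(x,x)$ and dual $L'$. Denote the standard basis of $\C[L'/L]$ by $\ee_m$. The function $\theta(z;\tau):=\sum_{m\in L'}q^{Q(m)}e((m,z))\ee_m$ satisfies the classical law
\begin{equation}\label{E:theta}
\theta\Big(\frac z{k\tau-h};M\tau\Big)=(k\tau-h)^{\frac r2}e\Big(\frac{kQ(z)}{k\tau-h}\Big)\psi(M)\theta(z;\tau),\qquad M=\begin{pmatrix}*&*\\k&-h\end{pmatrix}\in\Gamma,
\end{equation}
where $\psi$ is a multiplier of weight $\frac r2$, the Weil representation. Take linearly independent $v_1,\dots,v_d\in L$ and a homogeneous polynomial $P$ of degree $p$ on $L\otimes\R$. They define the false theta function of \emph{depth} $d\ge0$
\[
\Theta(\tau):=\sum_{m\in L'}\sgn((v_1,m))\cdots\sgn((v_d,m))\,P(m)\,q^{Q(m)}\ee_m .
\]
Finally let $f=\sum_\nu c(\nu)q^\nu$ be a weakly holomorphic modular form on $\Gamma$ with a multiplier system $\rho$ of weight $w$. We study
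\[
f(\tau)\otimes\Theta(\tau)=:\sum_{n}a(n)q^n,\qquad\text{of \emph{weight} }\ \kappa:=w+\frac r2+p,
\]
and we put $\chi:=\rho\otimes\psi$. For $\kappa<1$ and $\delta>0$ let
\[
g_{\delta,y}(x):=P\Big(\frac{i\nabla_x}{2\pi}\Big)\,\CI_{1-w-\frac r2}(\delta-Q(x),y)\qquad(x\in L\otimes\R).
\]
This function vanishes for $Q(x)\geq\delta$. For $Q(x)<\delta$ it is $(\delta-Q(x))^{1-\kappa}$ times an entire function, so it is H\"older continuous. With $\Lambda:=\Z v_1+\dots+\Z v_d$ we define
\begin{multline}\label{E:Tk}
T_k(n):=\frac{2\pi\, i^{-w-\frac r2-d}}{k^{2+d-\kappa}}\sum_{\delta>0}\ \sum_{\lambda\in L'/k\Lambda}K_\chi(Q(\lambda)-\delta,n;k)\big(c(-\delta)\otimes\ee_\lambda\big)\\
\times\PV\int_{\R^d}g_{\delta,n/k^2}\Big(\lambda-\sum_{i=1}^dx_iv_i\Big)\prod_{i=1}^d\cot\Big(\frac{\pi x_i}k\Big)dx .
\end{multline}
Both sums have finitely many nonzero terms. The principal value is taken symmetrically about $k\Z$ in each variable. Our main result is the following.

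\begin{theorem}\label{T:main}
Let $\kappa\le\frac12$. Then $\sum_{k\ge1}T_k(n)$ converges for every $n\in\R$. Write
\[
a(n)=\sum_{k\ge1}T_k(n)+a^\circ(n).
\]
\begin{enumerate}
\item If $\kappa<0$, or if $d$ is odd and $\kappa<\frac12$, then $a^\circ(n)=0$ for all $n$.
\item If $d$ is even and $0\le\kappa\le\frac12$, then $\sum_na^\circ(n)q^n$ is a holomorphic modular form of weight $\kappa$ with multiplier $\chi$. For $\kappa=0$ it is a constant.
\item If $d$ is odd and $\kappa=\frac12$, then each component of $\sum_{n>0}a^\circ(n)q^n$ is a linear combination of the $F_{j,N}$ with $N\in\{Q(v_1),\dots,Q(v_d)\}$. Moreover $\sum_{n\le0}\overline{a^\circ(n)}q^{-n}$ is a holomorphic modular form of weight $\frac12$ with multiplier $\overline\chi$.
\end{enumerate}
\end{theorem}

The range of weights cannot be enlarged, even in rank one. Let $E_{14}=1-24q-\cdots$ be the Eisenstein series of weight $14$.

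\begin{theorem}\label{T:sharp}
Let $\frac12<\kappa<1$, and consider the mixed false modular form $\eta^{2\kappa-29}E_{14}F_{1,2}$ of weight $\kappa$. For $n=\frac{\kappa-1}{12}$ there is a $C\neq0$ such that
\[
\sum_{J<k\le2J}T_k(n)\sim CJ^{2\kappa-1}\qquad(J\to\infty).
\]
In particular $\sum_kT_k(n)$ diverges.
\end{theorem}

\begin{remarks}
(1) The terms $T_k(n)$ only see the principal part of $f$, so the corrections in Theorem \ref{T:main} cannot be omitted. This is shown by $\eta^{-1}\cdot\eta$ in part (2) and by $1\cdot F_{j,N}$ in part (3).

(2) Part (1) covers $F_{j,N}/\eta^s$ for every real $s>0$. Part (3) covers $F_{j,N}$ times any weakly holomorphic modular function, with no correction at those $n>0$ for which $4Nn$ is not a square. By inducing multipliers and passing to sublattices, one may also allow subgroups of finite index and periodic coefficients in $\Theta$.

(3) For modular forms of small positive weight, formulae of this type are known; see \cite{Pr1}. For a mixed form of weight $\frac12$ built from an indefinite lattice, Bringmann, Craig, and Nazaroglu \cite{BCN} obtain an asymptotic formula, and remark that the Circle Method is not expected to give an exact one. Their function is not covered here.
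\end{remarks}

Cesana's proof rests on a Weil-type bound for individual Kloosterman sums. No such bound is available for general multipliers, and in weight $\frac12$ it would not give convergence. We use cancellation in the sum over $k$ instead.

Let $\chi$ be any multiplier system of weight $\ell\in[-1,1]$, and write $z=x+iy$. Let $\mathcal L$ be the Hilbert space of functions on the upper half-plane that satisfy $u(Mz)=\chi(M)(\jj(M,z)/|\jj(M,z)|)^\ell u(z)$ and are square-integrable modulo $\Gamma$. For $|\ell|<1$, consider those $u\in\mathcal L$ for which $y^{-|\ell|/2}u$ is holomorphic if $\ell\geq0$, and antiholomorphic if $\ell<0$. Let $\CB$ be an orthonormal basis of this space, and write
\[
u(z)=y^{\frac{|\ell|}2}\sum_nb_u(n)e^{-2\pi|n|y}e(nx)\qquad(u\in\CB).
\]
For $|\ell|=1$ let $\CB$ be empty.

\begin{theorem}\label{T:kloost}
There are constants $C_\ell\ne0$ and $\vartheta=\vartheta(\chi)$, with $\min(|\ell|,\frac12)<\vartheta\le\frac23$, such that
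\[
E(\mu,n;J):=\sum_{k\le J}K_\chi(\mu,n;k)-C_\ell J^{2-|\ell|}\sum_{u\in\CB}b_u(n)b_u(\mu)^*
\]
satisfies, for all $n\in\R$, $J,R\ge1$, and $\e>0$,
\[
\bigg(\sum_{|\mu|\le R^2}\|E(\mu,n;J)\|^2\bigg)^{\frac12}\ll_{\chi,\e}(1+|n|)^2J^{2+\e}R^\e\bigg(\Big(\frac RJ\Big)^\vartheta+\frac RJ\bigg).
\]
\end{theorem}

For fixed $\mu$ and $n$, such estimates go back to Goldfeld and Sarnak \cite{GS}, whose resolvent argument we use; see also \cite{Pr2} and \cite[Section 5]{AA}. For arithmetic multipliers, bounds that are averaged or uniform in the indices follow from the Kuznetsov formula \cite{DI,Su}. What matters here is the dependence on $R$ for an arbitrary multiplier.

In Section \ref{S:2} we obtain $T_k(n)$ by summing the terms of Rademacher's series for $f$ over the lattice. Section \ref{S:3} contains the proof of Theorem \ref{T:kloost}. In Section \ref{S:4} we interchange the sums over the lattice and over $k$, which proves Theorems \ref{T:main} and \ref{T:singlet}. Theorem \ref{T:sharp} is proved in Section \ref{S:5}, and Section \ref{S:6} lists some open questions.

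\section{Modular Transformations and Mordell-type Integrals}\label{S:2}

In this section $\kappa<1$, and we also allow $r=0$. The Fourier transform is $\widehat H(\lambda):=\int H(m)e(-(\lambda,m))dm$, with the self-dual measure.

\subsection{Rademacher's series}
Expanding $e^{2\pi y/z}$ and inverting Laplace transforms gives, for $\alpha>0$ and $x\in\R$,
\begin{equation}\label{E:laplace}
\CI_\alpha(x,y)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}z^{-\alpha-1}e^{2\pi(xz+y/z)}dz .
\end{equation}
For $\nu\in\R$ put
\[
R_k(\nu):=2\pi\, i^{-w}k^{w-2}\sum_{\delta>0}K_\rho(-\delta,\nu;k)\,c(-\delta)\,\CI_{1-w}\Big(\delta,\frac\nu{k^2}\Big).
\]
Trivially
\begin{equation}\label{E:trivial}
R_k(\nu)\ll k^{w-1}\qquad(|\nu|\le k^2).
\end{equation}
We need the formula of Rademacher and Zuckerman for all real $\nu$. For very negative $\nu$ this is the ``expansion of zero'' of Rademacher and Petersson (see \cite{Rh} for its history). We recall the argument of \cite{Ra} to show that the sign of $\nu$ plays no role.

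\begin{lemma}\label{L:rad}
If $w<0$, then $c(\nu)=\sum_{k\ge1}R_k(\nu)$ for all $\nu\in\R$.
\end{lemma}

\begin{proof}
We have $c(\nu)=\int_i^{i+1}\Pi_\nu f(\tau)e(-\nu\tau)d\tau$, and the integrand has period $1$. Move the path to the Ford arcs of order $J$. On the arc at $\frac hk$ put $\tau=\frac hk+\frac{iZ}{k^2}$, so that
\[
f(\tau)=\Big(\frac{iZ}k\Big)^{-w}\rho(M_{h,k})^{-1}f\Big(\frac{h'}k+\frac iZ\Big).
\]
Here $Z$ runs over an arc of the circle $\re(1/Z)=1$ whose endpoints are $O(k/J)$. Inside this circle $\re(1/Z)\ge1$, so the nonprincipal part of $f(\frac{h'}k+\frac iZ)$ is bounded. We integrate that part along the chord. For the principal part we complete the arc to the full circle. Both errors are $O_\nu(k^{w-2}(k/J)^{1-w})$, and they sum to $O_\nu(J^w)$. By \eqref{E:laplace} with $z=1/Z$, the full circles give $\sum_{k\le J}R_k(\nu)$.
\end{proof}

\subsection{Modular transformations}
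For $S\in C_c^\infty(L\otimes\R)$ and $t>0$ define
\[
T_k[S](n):=\sum_{m\in L'}S(m)P(m)\,R_k(n-Q(m))\otimes\ee_m,\qquad W_\delta(\lambda;t,y):=\big(g_{\delta,y}*\widehat{S(t\,\cdot)}\big)(\lambda).
\]

\begin{lemma}\label{L:poisson}
We have
\[
T_k[S](n)=\frac{2\pi\,i^{-w-\frac r2}}{k^{2-\kappa}}\sum_{\delta>0}\sum_{\lambda\in L'}K_\chi(Q(\lambda)-\delta,n;k)\big(c(-\delta)\otimes\ee_\lambda\big)W_\delta\Big(\lambda;k,\frac n{k^2}\Big).
\]
\end{lemma}

\begin{proof}
Every Schwartz function $H$ satisfies
\begin{equation}\label{E:poisson}
\sum_{m\in L'}e\Big(\frac{hQ(m)}k\Big)H(m)\ee_m=(ik)^{-\frac r2}\psi(M_{h,k})^{-1}\sum_{\lambda\in L'}e\Big(\frac{h'Q(\lambda)}k\Big)\widehat H\Big(\frac\lambda k\Big)\ee_\lambda .
\end{equation}
Indeed, for $H(m)=e^{-2\pi Q(m)}e((m,z))$ this is \eqref{E:theta} at $\tau=\frac hk+i$, and these functions span a dense subspace of the Schwartz space.

The Fourier transform of $e^{-2\pi Q(m)/z}$ is $z^{r/2}e^{-2\pi zQ(x)}$. By \eqref{E:laplace} and Fubini's theorem, the inverse transform of $\CI_{1-w-r/2}(\delta-Q(x),y)$ is therefore $\CI_{1-w}(\delta,y-Q(m))$. The inverse transform of $g_{\delta,y}$ is $P(m)$ times this function. Hence
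\[
H(m):=S(m)P(m)\,\CI_{1-w}\Big(\delta,\frac{n-Q(m)}{k^2}\Big)\quad\text{satisfies}\quad\widehat H\Big(\frac\lambda k\Big)=k^{r+p}W_\delta\Big(\lambda;k,\frac n{k^2}\Big).
\]
Now open the Kloosterman sum in $R_k(n-Q(m))$, note that $(\Pi_{n-Q(m)}\vv)\otimes\ee_m=\Pi_n(\vv\otimes\ee_m)$ for every vector $\vv$, and apply \eqref{E:poisson}.
\end{proof}

\subsection{Mordell-type integrals}
Fix a basis $v_1,\dots,v_r$ of $L\otimes\Q$. For $\lambda=\sum\lambda_iv_i$ put
\[
|\lambda|:=\max_i|\lambda_i|,\qquad\Omega(\lambda):=\prod_{i=1}^r(1+|\lambda_i|)^{-1}.
\]
From now on $S(m)=\prod_{i=1}^rs_i((v_i,m))$ with $s_i\in C_c^\infty(\R)$. Writing $\omega_s(\xi):=\xi\widehat s(\xi)$, we have
\begin{equation}\label{E:W}
W_\delta(\lambda;t,y)=\int_{\R^r}g_{\delta,y}\Big(\lambda-\sum_ix_iv_i\Big)\prod_{i}\frac{\omega_{s_i}(x_i/t)}{x_i}\,dx .
\end{equation}
Put $\omega_s^*(\xi):=|\omega_s(\xi)|+|\xi\omega_s'(\xi)|$. For $A\geq1$ let
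\[
\|s\|_A:=\sup_\xi\,(1+A|\xi|)\,\omega_s^*(\xi)+\begin{cases}0&\text{if $s$ is odd},\\ \int_\R\omega_s^*(\xi)\frac{d\xi}{|\xi|}&\text{if $s$ is even}.\end{cases}
\]
For general $s$ we add the norms of its even and odd parts.

\begin{lemma}\label{L:W}
Suppose that $\|s_i\|_A\le1$ for all $i$, that $t\ge A$, and that $y$ is bounded. Then $W_\delta$, $t\,\partial_tW_\delta$, and $\partial_yW_\delta$ are
\[
O\big(\Omega(\lambda)(1+A|\lambda|/t)^{-1}\big).
\]
\end{lemma}

\begin{proof}
We may assume that each $s_i$ is even or odd. Let $I$ be the set of $i$ for which $s_i$ is odd. Folding \eqref{E:W} onto the positive orthant replaces $g_{\delta,y}$ by
\[
\sum_{\epsilon\in\{\pm1\}^r}\Big(\prod_{i\in I}\epsilon_i\Big)g_{\delta,y}\Big(\lambda-\sum_i\epsilon_ix_iv_i\Big).
\]
Since $g_{\delta,y}$ has compact support, this vanishes unless $|x_i-|\lambda_i||\le C$ for all $i$, with some $C\geq1$. By H\"older continuity there is an $\alpha>0$ such that it is $O(\min(1,x_i)^\alpha)$ for each $i\in I$. It is therefore $O(\prod_{i\in I}\min(1,x_i)^{\alpha/r})$.

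The integral is now bounded by a product of one-dimensional integrals. If $|\lambda_i|\le2C$, then the $i$-th one is $O(1)$. This uses the factor $\min(1,x_i)^{\alpha/r}$ for $i\in I$, and the integral in the norm for $i\notin I$. If $|\lambda_i|>2C$, then it is $O(|\lambda_i|^{-1}(1+A|\lambda_i|/t)^{-1})$. This bounds $W_\delta$.

The operator $t\partial_t$ replaces one $\omega_{s_i}(\xi)$ at a time by $-\xi\omega_{s_i}'(\xi)$. The function $\partial_yg_{\delta,y}$ is again compactly supported and H\"older continuous. So the same argument bounds the derivatives.
\end{proof}

Fix an even $\varphi\in C_c^\infty((-1,1))$ that equals $1$ on $[-\frac12,\frac12]$. Extend the vectors $v_1,\dots,v_d$ in $\Theta$ to a basis as above. For $1\le A\le B$ let
\[
s_{A,B}(x):=\sgn(x)\Big(\varphi\Big(\frac xB\Big)-\varphi\Big(\frac xA\Big)\Big),\qquad S_{A,B}(m):=\prod_{i\le d}s_{A,B}((v_i,m))\prod_{i>d}\varphi\Big(\frac{(v_i,m)}B\Big).
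\]
For $m\in L'$ and $i\le d$ the number $(v_i,m)$ is an integer. Hence
\begin{equation}\label{E:lattice}
S_{1,B}(m)=\prod_{i\le d}\sgn((v_i,m))\prod_{i\le r}\varphi\Big(\frac{(v_i,m)}B\Big)\qquad(m\in L').
\end{equation}
Let $2\pi i\,\omega$ be the Fourier transform of the derivative of $\sgn\cdot(1-\varphi)$. Then $\omega$ is an even Schwartz function with $\omega(0)=\frac1{\pi i}$. For $s=s_{A,B}$ and $s=\varphi(\cdot/B)$ we have $\omega_s(\xi)=\omega(A\xi)-\omega(B\xi)$ and $\omega_s(\xi)=B\xi\widehat\varphi(B\xi)$, respectively. In both cases it follows that, uniformly in $A$ and $B$,
\begin{equation}\label{E:norms}
\|s\|_A\ll1,\qquad\|s(\cdot+b)\|_1\ll1+|b|\quad(b\in\R).
\end{equation}
For the second bound, note that the two parity components of the translate correspond to $\omega_s(\xi)\cos(2\pi b\xi)$ and $i\omega_s(\xi)\sin(2\pi b\xi)$.

\begin{lemma}\label{L:limit}
For fixed $k$ and $n$ we have $\lim_{B\to\infty}T_k[S_{1,B}](n)=T_k(n)$.
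\end{lemma}

\begin{proof}
In \eqref{E:W} with $t=k$, fold the first $d$ variables as in Lemma \ref{L:W}, and substitute $x_i\mapsto kx_i/B$ in the others. By dominated convergence,
\begin{equation}\label{E:Wlimit}
\lim_{B\to\infty}W_\delta(\lambda;k,y)=\PV\int_{\R^d}g_{\delta,y}\Big(\lambda-\sum_{i\le d}x_iv_i\Big)\prod_{i\le d}\frac{\omega(x_i/k)}{x_i}\,dx .
\end{equation}
The bound in Lemma \ref{L:W} is summable over $\lambda$, so we may take this limit termwise in Lemma \ref{L:poisson}. The same bound holds if a symmetric neighborhood of $k\Z$ is removed in each variable. Thus the principal value commutes with the sum over $\lambda$.

The vector $K_\chi(Q(\lambda)-\delta,n;k)(c(-\delta)\otimes\ee_\lambda)$ depends only on $\lambda$ modulo $k\Lambda$. As in \cite{BN,Ce}, we sum over each class. Poisson summation gives, for $x\notin k\Z$,
\[
\sum_{l\in\Z}\frac{\omega(\frac xk+l)}{x+kl}=\lim_{B\to\infty}\frac1k\sum_{m\in\Z}\sgn(m)\varphi\Big(\frac mB\Big)e\Big(-\frac{mx}k\Big)=\frac1{ik}\cot\Big(\frac{\pi x}k\Big).
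\]
This yields \eqref{E:Tk}.
\end{proof}

The last two proofs use only the compact support and H\"older continuity of $g_{\delta,y}$. Poles on the boundary of the support, which occur for $\CA_{j,N}$ when $\sqrt{N/6}\in\Z$, need no separate treatment.

\section{Proof of Theorem \ref{T:kloost}}\label{S:3}

Throughout this section $s=\sigma+it$, and $\Gamma_\infty$ is the stabilizer of $\infty$ in $\Gamma$.

\subsection{Preliminaries}
We use the following results of Roelcke \cite{Ro} on $\Delta:=-y^2(\partial_x^2+\partial_y^2)+i\ell y\partial_x$. On the smooth $u\in\mathcal L$ with $\Delta u\in\mathcal L$ it is essentially self-adjoint. With $s_0:=1-\frac{|\ell|}2$, its spectrum lies in $[s_0(1-s_0),\infty)$. The spectrum below $\frac14$ consists of finitely many eigenvalues $s_j(1-s_j)$ of finite multiplicity, where $\frac12<s_j\le s_0$. For $|\ell|<1$ the eigenspace at $s_0$, which may be zero, is spanned by $\CB$. For $\ell=0$ it consists of constants. We take $\e$ so small that $\frac12+\e$ is less than every $s_j$.

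A symmetric convex region of area $X$ contains $O(1+X)$ primitive vectors of $\Z^2$. Hence
\begin{equation}\label{E:count}
\#\{(h,k)\text{ coprime}:|k|\le C,\ |kx-h|\le D\}\ll1+CD .
\end{equation}
In particular, for $Y\le1$ and any $z$, there are $O(1/Y)$ cosets $M\in\Gamma_\infty\backslash\Gamma$ with $\im Mz\ge Y$. It follows that
\begin{equation}\label{E:strip}
\frac1Y\int_Y^{2Y}\!\!\int_0^1|u(z)|^2dx\,dy\ll\|u\|^2\qquad(u\in\mathcal L,\ Y\le1).
\end{equation}
Taking $Y=R^{-2}$ and using Parseval's identity, we get
\begin{equation}\label{E:bu}
\sum_{|\mu|\le R^2}|b_u(\mu)|^2\ll R^{2|\ell|}\qquad(u\in\CB).
\end{equation}
We also need a lower bound for
\[
\Phi(\xi,s):=\int_\R(1+x^2)^{-s}\Big(\frac{x+i}{|x+i|}\Big)^{-\ell}e(-\xi x)\,dx .
\]

\begin{lemma}\label{L:Phi}
There is a $\xi_0>0$ such that $|\Phi(\xi,s)|\gg|s|^{-\frac12}$ for $\frac12+\e\le\sigma\le2$ and $|\xi|\le\xi_0|s|$.
\end{lemma}

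\begin{proof}
Let $|t|$ be large. Split the integrand using $\varphi(x/X_0)$ and $1-\varphi(x/X_0)$, with $X_0\geq4$. For $|x|\ge2$ the second derivative of the phase $t\log(1+x^2)+2\pi\xi x$ has size $|t|x^{-2}$. By the second derivative test, a dyadic range $|x|\asymp X$ of the second piece contributes $O(X^{1-2\sigma}|t|^{-1/2})$. We can thus fix $X_0$ so that the second piece is at most $\frac12|t|^{-1/2}$ for all $\xi$.

If $\xi_0$ is small, then the phase has exactly one critical point in $[-X_0,X_0]$. It is nondegenerate and close to $0$. By stationary phase, $|t|^{1/2}$ times the modulus of the first piece is close to $\sqrt\pi$ for $|t|\geq t_0$. This proves the claim for such $t$.

For $|t|\le t_0$ it follows by continuity, after shrinking $\xi_0$, from Cauchy's beta integral
\[
\Phi(0,s)=\frac{i^{-\ell}\,2^{2-2s}\pi\,\Gamma(2s-1)}{\Gamma(s+\frac\ell2)\Gamma(s-\frac\ell2)}\ne0 .\qedhere
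\]
\end{proof}

\subsection{The Kloosterman zeta function}
The substitution $M\mapsto-M^{-1}$ and the cocycle relation give
\begin{equation}\label{E:adjoint}
K_\chi(\mu,n;k)=e^{\pi i\ell}K_\chi(n,\mu;k)^* .
\end{equation}
We may therefore fix a unit vector $\vv=\Pi_n\vv$ and study
\[
Z_\mu(s):=\sum_{k\ge1}\frac{K_\chi(n,\mu;k)\vv}{k^{2s}}\qquad(\sigma>1).
\]
Let $\mathcal D$ be the union of the line $\sigma=\frac12+\e$ and the region $\frac12+\e\le\sigma\le2$, $|t|\ge1$.

\begin{lemma}\label{L:Z}
The function $Z_\mu$ continues to $\sigma>\frac12$, with at most simple poles at the $s_j$. For $s\in\mathcal D$ and $R\ge1$ we have
\[
\sum_{|\mu|\le R^2}|Z_\mu(s)|^2\ll(1+|n|)^4(R^2+|s|),\qquad\sum_{|\mu|\le R^2}|\Res_{s_j}Z_\mu|^2\ll(1+|n|)^4R^{4-4s_j}.
\]
If $|\ell|<1$, then $\Res_{s_0}Z_\mu=\Phi(0,s_0)^{-1}\sum_{u\in\CB}b_u(\mu)b_u(n)^*\vv$.
\end{lemma}

\begin{proof}
Let $\phi_s(z):=y^s\varphi(y)e(nx)\vv$ and
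\[
U(z,s):=\sum_{M\in\Gamma_\infty\backslash\Gamma}\chi(M)^{-1}\Big(\frac{\jj(M,z)}{|\jj(M,z)|}\Big)^{-\ell}\phi_s(Mz).
\]
By the count of cosets above, $U$ is bounded in $z$ for $\sigma>1$. We have
\[
(\Delta-s(1-s))\phi_s=\big((4\pi^2n^2y^2-2\pi n\ell y)\varphi-2sy\varphi'-y^2\varphi''\big)y^se(nx)\vv .
\]
This vanishes for $y\geq1$ and is $O((1+|n|)^2|s|y^{\sigma+1})$ for $\sigma\geq\frac12$. Its Poincar\'e series $G(z,s)$ is thus holomorphic in $\sigma>\frac12$, and is $O((1+|n|)^2|s|)$ there. Hence $U=(\Delta-s(1-s))^{-1}G$ continues to $\sigma>\frac12$ as an $\mathcal L$-valued function, with at most simple poles at the $s_j$. For $s\in\mathcal D$, the distance from $s(1-s)$ to the spectrum is $\gg|s|$. Therefore
\begin{equation}\label{E:U}
\|U(\cdot,s)\|\ll(1+|n|)^2\quad(s\in\mathcal D),\qquad\|\Res_{s_j}U\|\ll(1+|n|)^2 .
\end{equation}

Let $Y\le1$ and $Y\le y\le2Y$. We compare $U$ with
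\[
U_Y(z,s):=\sum_{k>Y^{-1/2}}\ \sum_{\substack{h\in\Z\\\gcd(h,k)=1}}\chi(M_{h,k})^{-1}\Big(\frac{kz-h}{|kz-h|}\Big)^{-\ell}\frac{y^s}{|kz-h|^{2s}}\,e\Big(\frac{nh'}k\Big)\vv .
\]
We claim that the series for $U-U_Y$ converges absolutely and locally uniformly in $\sigma>\frac12$, and that
\begin{equation}\label{E:compare}
U(z,s)-U_Y(z,s)\ll1+|n|\qquad(\tfrac12+\e\le\sigma\le2).
\end{equation}

First take the terms of $U$ with $0\le k\le Y^{-1/2}$. They vanish unless $|kz-h|\ge Y^{1/2}$. By \eqref{E:count}, those with $|kz-h|\asymp D$ contribute $O((DY^{-1/2})^{1-2\sigma})$. The sum over dyadic $D$ is $O(1)$.

For $k>Y^{-1/2}$ we use $M_{h,k}z=\frac{h'}k-\frac1{k(kz-h)}$, which gives
\[
\varphi(\im M_{h,k}z)\,e(n\re M_{h,k}z)-e\Big(\frac{nh'}k\Big)\ll\frac{1+|n|}{k|kz-h|}.
\]
If $k\asymp C$ and $|kz-h|\asymp D$, then $D\gg CY$ and so $CD\gg1$. By \eqref{E:count} there are $O(CD)$ such terms, and they contribute $O((1+|n|)Y^\sigma D^{-2\sigma})$. Summing over dyadic $D\gg CY$ and then over dyadic $C\gg Y^{-1/2}$ proves the claim.

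For $\sigma>1$, unfolding the sum over $h$ gives
\begin{equation}\label{E:fourier}
\int_0^1\Pi_\mu U_Y(z,s)e(-\mu x)dx=y^{1-s}\Phi(\mu y,s)\big(Z_\mu(s)-Z_{\mu,Y}(s)\big),
\end{equation}
where $Z_{\mu,Y}$ is the part of $Z_\mu$ with $k\le Y^{-1/2}$. For small $Y$, Lemma \ref{L:Phi} lets us divide by $y^{1-s}\Phi(\mu y,s)$ and average over $y$. As $\e$ is arbitrary, this continues $Z_\mu$ to $\sigma>\frac12$. Then \eqref{E:fourier} holds there for every $Y\le1$, as an identity in $L^2([Y,2Y])$.

For $s\in\mathcal D$ choose $Y=\min(1,\frac{\xi_0|s|}{2R^2})$, and note that $y^{2-2\sigma}\gg Y$. Parseval's identity, Lemma \ref{L:Phi}, \eqref{E:strip}, and \eqref{E:U}--\eqref{E:fourier} give
\[
\sum_{|\mu|\le R^2}|Z_\mu(s)-Z_{\mu,Y}(s)|^2\ll(1+|n|)^4\frac{|s|}Y\ll(1+|n|)^4(R^2+|s|).
\]
The fractions $\frac hk$ with $k\le Y^{-1/2}$ are $Y$-spaced modulo $1$, and $Y^{-1}\ll R^2$. The dual large sieve inequality \cite[Theorem 7.7]{IK}, applied to each class of $\mu$ modulo $1$, gives
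\[
\sum_{|\mu|\le R^2}|Z_{\mu,Y}(s)|^2\ll(R^2+Y^{-1})\sum_{k\geq1}k^{1-4\sigma}\ll R^2.
\]
This proves the first bound. For the second, take residues in \eqref{E:fourier} with $Y\asymp R^{-2}$ sufficiently small. Since $U$ and $U_Y$ have the same residues, the same argument gives $\sum_\mu|\Res_{s_j}Z_\mu|^2\ll(1+|n|)^4Y^{2s_j-2}$.

Finally, $\Res_{s_0}U$ lies in the span of $\CB$. For $u\in\CB$, unfolding gives
\[
\langle U(\cdot,s),u\rangle=b_u(n)^*\vv\int_0^1y^{s-s_0-1}\varphi(y)e^{-2\pi|n|y}dy .
\]
Thus $\Res_{s_0}U=\sum_u(b_u(n)^*\vv)\,u$. Insert this in \eqref{E:fourier}, divide by $y^{1-s_0}$, and let $y\to0$.
\end{proof}

\subsection{Summing over the modulus}
Let $X:=(JR)^{2/3}$. Let $V$ be the continuous function that is $1$ on $[0,1]$, linear on $[1,1+\frac1X]$, and $0$ afterwards. Its Mellin transform is $\widetilde V(s)=\frac Xs\int_1^{1+1/X}x^sdx$, which is $O(\min(|s|^{-1},X|s|^{-2}))$ in vertical strips. We have
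\[
\sum_kV\Big(\frac kJ\Big)K_\chi(n,\mu;k)\vv=\frac1{\pi i}\int_{2-i\infty}^{2+i\infty}Z_\mu(s)J^{2s}\,\widetilde V(2s)\,ds .
\]
Move the line to $\sigma=\frac12+\e$. We measure each error in the $\ell^2$-norm over $|\mu|\le R^2$, using Lemma \ref{L:Z}, and omit the factor $(1+|n|)^2$.

The new integral is $O(J^{1+2\e}(R\log(2X)+X^{1/2}))$. A pole $s_j<s_0$ contributes $O(J^2(R/J)^{2-2s_j})$. The pole $s_0$ contributes $s_0^{-1}J^{2s_0}\Res_{s_0}Z_\mu$, up to $O(RJ^2/X)$. Since $\|K_\chi(n,\mu;k)\|\le k$, replacing $V$ by the sharp cutoff costs $O(RJ+RJ^2/X)$.

Now $JX^{1/2}=RJ^2/X=J^{4/3}R^{1/3}\le J^2(R/J)^{2/3}$. Let $\vartheta$ be the minimum of $\frac23$ and the numbers $2-2s_j$ with $s_j<s_0$. Then Theorem \ref{T:kloost} follows from the formula for $\Res_{s_0}Z_\mu$ and \eqref{E:adjoint}. \qed

\section{Proof of the Exact Formulae}\label{S:4}

\subsection{Dyadic blocks}
The involution $\ee_m\mapsto\ee_{-m}$ commutes with $\chi$. By \eqref{E:theta}, it is the value of $\chi(M)\jj(M,\tau)^{w+r/2}$ at $M=-I$. Let $\chi^\pm$ be the restriction of $\chi$ to its eigenspace with eigenvalue $\pm(-1)^p$. Then $\chi^+$ is a multiplier system of weight $\kappa$, and $\chi^-$ is one of weight $\kappa-1$. This is why the parity of $d$ matters.

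For $J\le J'\le2J$ put
\[
\Sigma[S]:=\sum_{J<k\le J'}T_k[S](n).
\]

\begin{lemma}\label{L:block}
Let $\kappa<1$, $1\le A\le J$, $|n|\le J^2$, and $\|s_i\|_A\le1$ for all $i$.
\begin{enumerate}
\item We have $\Sigma[S]\ll J^{\kappa+\e}$.
\item Let $\kappa\ge0$ and $S(-m)=\pm S(m)$. Let $\ell\in\{\kappa,\kappa-1\}$, $\CB$, and $\vartheta$ belong to $\chi^\pm$. Then
\[
\Sigma[S]=\sum_{u\in\CB}b_u(n)\int_J^{J'}t^{\kappa-|\ell|}\CM_u(t)\frac{dt}t+O\Big((1+|n|)^2J^{\kappa+\e}\big(J^{-\vartheta}+J^{-\frac12}A^{\frac12-\vartheta}\big)\Big),
\]
where, with a constant $C_0\ne0$,
\[
\CM_u(t):=C_0\sum_{\delta>0}\sum_{\lambda\in L'}b_u(Q(\lambda)-\delta)^*\big(c(-\delta)\otimes\ee_\lambda\big)\,W_\delta(\lambda;t,0).
\]
\item If $S$ is odd and $0\le\kappa\le\frac12$, then $\Sigma[S]\ll(1+|n|)^2J^{\kappa-\frac12+\e}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from Lemmas \ref{L:poisson} and \ref{L:W} and the trivial bound for Kloosterman sums.

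(2) For any function $\beta\ge0$ and any $R\geq1$ we have
\begin{equation}\label{E:cauchy}
\sum_{\substack{\lambda\in L'\\R\le1+|\lambda|<2R}}\Omega(\lambda)\,\beta(Q(\lambda)-\delta)\ll R^{-\frac12+\e}\bigg(\sum_{|\mu|\ll R^2}\beta(\mu)^2\bigg)^{\frac12}.
\end{equation}
To see this, note that the coordinates $\lambda_i$ have bounded denominators. Fix all but the largest one. The sum of their weights is $O(R^\e)$. The largest coordinate has weight $O(1/R)$ and takes $O(R)$ values, and at most two of these give the same $Q(\lambda)$. Now \eqref{E:cauchy} follows from the Cauchy--Schwarz inequality.

We have $W_\delta(-\lambda;t,y)=\pm(-1)^pW_\delta(\lambda;t,y)$. In Lemma \ref{L:poisson} we may therefore project $c(-\delta)\otimes\ee_\lambda$ onto the space of $\chi^\pm$, and replace $\chi$ by $\chi^\pm$. For each $\lambda$, sum by parts against $t^{\kappa-2}W_\delta(\lambda;t,n/t^2)$ and insert Theorem \ref{T:kloost}. By Lemma \ref{L:W} and \eqref{E:cauchy}, the terms $E(Q(\lambda)-\delta,n;t)$ contribute
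\[
\ll(1+|n|)^2J^{\kappa+\e}\sum_{R=1,2,4,\dots}R^{-\frac12+\e}\Big(1+\frac{AR}J\Big)^{-1}\bigg(\Big(\frac RJ\Big)^\vartheta+\frac RJ\bigg).
\]
Up to a factor $J^{\e}$, this sum is dominated by $R=1$ and $R\asymp J/A$. This gives the stated error.

The main term of Theorem \ref{T:kloost} gives the stated main term, but with $y=n/t^2$ in place of $y=0$. By Lemma \ref{L:W}, \eqref{E:cauchy}, and \eqref{E:bu},
\begin{equation}\label{E:M}
\CM_u(t)\ll t^{\max(0,|\ell|-\frac12)+\e}.
\end{equation}
The same bound holds with $\partial_yW_\delta$ in place of $W_\delta$ and any $|y|\leq1$. Also $b_u(n)\ll(1+|n|)^{1/2}$ by \eqref{E:bu}. Setting $y=0$ thus costs only $O((1+|n|)^2J^{\kappa-2+\e})$.

(3) Here $|\ell|=1-\kappa\ge\frac12$ and $\vartheta>\frac12$, so the claim follows from (2) and \eqref{E:M}.
\end{proof}

\subsection{The correction terms}
Lemma \ref{L:block} suffices for Theorem \ref{T:main} (1). In this subsection we assume that $w<0$ and that we are in case (2) or (3) of that theorem. Let $\ell$, $\CB$, and $\vartheta$ belong to $\chi^\pm$ with $\pm1=(-1)^d$. In both cases $|\ell|=\kappa<\vartheta$.

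Let $\CH$ be the space of vector-valued functions of $n$ spanned by the $b_u$ with $u\in\CB$. If $d$ is odd, we enlarge $\CH$ by the coefficient functions of all $F_{j,N}\vv$, where $N\in\{Q(v_1),\dots,Q(v_d)\}$ and $\vv$ is a constant vector. The space $\CH$ is finite-dimensional. Parts (2) and (3) of Theorem \ref{T:main} will follow once we know that $a^\circ$ exists and lies in $\CH$.

\begin{lemma}\label{L:scale}
There is a continuous map $H:(0,\infty)^2\to\CH$ with the following property. For every sufficiently small $\gamma>0$ there is an $\e_0>0$ such that, for fixed $n$ and large $J$,
\[
\Sigma[S_{1,B}]=\int_J^{J'}H\Big(\frac At,\frac Bt\Big)(n)\,\frac{dt}t+O(J^{-\e_0}),
\]
uniformly for $J^\gamma\le A\le2J^\gamma$ and $B\ge A$.
\end{lemma}

\begin{proof}
We split $S_{1,B}$ into $S_{A,B}$ and a part supported near the walls $(v_i,m)=0$.

\emph{Away from the walls.} The function $S_{A,B}$ has parity $(-1)^d$, and $S_{A,B}(t\,\cdot)$ depends only on $A/t$ and $B/t$. By \eqref{E:norms} and Lemma \ref{L:block} (2), $\Sigma[S_{A,B}]$ has the required form. Indeed, since $\kappa\le\frac12$, the error is $O(J^\e(J^{\kappa-\vartheta}+A^{\kappa-\vartheta}))$.

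\emph{Near the walls.} Since $s_{1,B}=s_{1,A}+s_{A,B}$, telescoping gives
\[
S_{1,B}(m)-S_{A,B}(m)=\sum_{i\le d}s_{1,A}((v_i,m))\prod_{l\ne i}s_{i,l}((v_l,m)).
\]
Here $s_{i,l}$ is $s_{A,B}$ for $l<i$, it is $s_{1,B}$ for $i<l\le d$, and it is $\varphi(\cdot/B)$ for $l>d$.

Fix $i$, and put $N:=Q(v_i)$ and $L_i:=L\cap v_i^\perp$. We group the $m\in L'$ by the integer $b:=(v_i,m)$, which we may assume satisfies $0<|b|<A$. Write $m=\frac b{2N}v_i+m'$. Then $m'\in L_i'$, and
\[
Q(m)=\frac{b^2}{4N}+Q(m'),\qquad P(m)=\sum_{a=0}^pb^aP_a(m'),\qquad(v_l,m)=(v_l',m')+b\beta_l .
\]
Here $P_a$ is homogeneous of degree $p-a$, the $\beta_l$ are constants, and the projections $v_l'$ of the $v_l$ with $l\ne i$ form a basis of $L_i\otimes\Q$. Define a linear map $\iota_b$ by $\iota_b\ee_{m'}:=\ee_{m'+bv_i/2N}$ if $m'+\frac b{2N}v_i\in L'$, and $\iota_b\ee_{m'}:=0$ otherwise. It depends only on $b$ modulo $2N$. The pair $(i,b)$ contributes
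\begin{equation}\label{E:slice}
s_{1,A}(b)\sum_{a=0}^pb^a\,\iota_b\sum_{J<k\le J'}T_k^{(a)}[S^b]\Big(n-\frac{b^2}{4N}\Big),\qquad S^b(m'):=\prod_{l\ne i}s_{i,l}((v_l',m')+b\beta_l).
\end{equation}
In this formula $T_k^{(a)}$ is formed with $f$, $L_i$, and $P_a$, and so has weight $\kappa-\frac12-a$. By \eqref{E:norms}, each factor of $S^b$ has $\|\cdot\|_1\ll A$.

Call a quantity \emph{negligible} if it is $O(A^CJ^{-\e_1})$, with $C$ and $\e_1>0$ independent of $\gamma$. For small $\gamma$ such quantities, summed over $b$, are $O(J^{-\e_0})$. By Lemma \ref{L:block} (1), the terms of negative weight in \eqref{E:slice} are negligible. This finishes the proof if $\kappa<\frac12$.

\emph{The terms of weight zero.} Let $\kappa=\frac12$ and $a=0$. Split each factor of $S^b$ into its even and odd parts. The odd products are negligible by Lemma \ref{L:block} (3). To the even products we apply Lemma \ref{L:block} (2) in weight zero, with a negligible error. Since $\CM_u$ vanishes for odd products by parity, the main terms add up to the one formed with $S^b$ itself.

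The functions $u$ in this application are constant. Hence there is a main term only if $n=\frac{b^2}{4N}$, and it involves only the finitely many $\lambda$ with $Q(\lambda)=\delta$. In particular $b$ is bounded, $s_{1,A}(b)=\sgn(b)$ for large $J$, and only bounded $x_l$ occur in \eqref{E:W}. The kernels in \eqref{E:W} are $\omega_{s_{i,l}}(x/t)e(b\beta_lx/t)/x$. Up to $O(1/t)$ they equal
\[
\frac{\omega(Ax/t)-\omega(Bx/t)}x,\qquad\frac{\omega(0)-\omega(Bx/t)}x,\qquad\frac Bt\,\widehat\varphi\Big(\frac{Bx}t\Big)
\]
for $l<i$, $i<l\le d$, and $l>d$, respectively. We replace the kernels one at a time and estimate the other variables as in Lemma \ref{L:W}. This changes $W_\delta$ by $O(1/t)$.

The new kernels depend only on $A/t$ and $B/t$. Up to a negligible error, the sum of \eqref{E:slice} over $b$ is thus
\[
\int_J^{J'}\sum_{b^2=4Nn}\sgn(b)\,\iota_b\vv_i\Big(\frac At,\frac Bt\Big)\frac{dt}t,
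\]
for a continuous vector-valued function $\vv_i$ that is independent of $b$ and $n$. The integrand is the $n$-th coefficient of $\sum_{j\ (\mathrm{mod}\ 2N)}F_{j,N}\,\iota_j\vv_i$. For odd $d$ it belongs to $\CH$.

Exactly $d-1$ of the new kernels are odd. For even $d$ the new $W_\delta$ therefore has parity $-(-1)^p$ in $\lambda$, whereas the constants $u$ lie in the $(-1)^p$-eigenspace. Hence $\vv_i=0$ in that case.
\end{proof}

\subsection{Combining the results}
\begin{proof}[Proof of Theorem \ref{T:main}]
First let $w<0$. Fix $n$ and put
\[
D(J,B):=\sum_{k>J}T_k[S_{1,B}](n),\qquad D(J):=a(n)-\sum_{k\le J}T_k(n).
\]
We have $c(n-Q(m))=0$ for all but finitely many $m$. By Lemma \ref{L:rad} and \eqref{E:lattice}, it follows that $a(n)=\sum_kT_k[S_{1,B}](n)$ for large $B$. Lemma \ref{L:limit} now gives
\begin{equation}\label{E:D}
D(J)=\lim_{B\to\infty}D(J,B).
\end{equation}

In case (1), apply Lemma \ref{L:block} (1) or (3) with $A=1$ and sum over dyadic blocks. This shows that $D(J,B)$ is $O(J^{\kappa+\e})$ for $\kappa<0$ and $O(J^{\kappa-1/2+\e})$ otherwise, uniformly in $B$. By \eqref{E:D}, $D(J)\to0$.

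In cases (2) and (3), write $\Sigma(J,B):=\sum_{J<k\le2J}T_k[S_{1,B}](n)$. We claim that
\begin{equation}\label{E:scale}
\Sigma(\varrho J,\varrho B)=\Sigma(J,B)+O(J^{-\e_0})\qquad(1\le\varrho\le2),
\end{equation}
uniformly in $B\ge1$. If $B<J^\gamma$, then both sums are $O(B^{r+p}J^w)$ by \eqref{E:trivial}. This is $O(J^{-\e_0})$ once $\gamma$ and $\e_0$ are small. If $B\ge J^\gamma$, apply Lemma \ref{L:scale} to the two sums with $A=\varrho J^\gamma$ and $A=J^\gamma$, respectively. The main terms agree after the substitution $t\mapsto\varrho t$. This proves \eqref{E:scale}.

Summing \eqref{E:scale} over dyadic blocks gives $D(\varrho J,\varrho B)=D(J,B)+O(J^{-\e_0})$. Letting $B\to\infty$, we get $D(\varrho J)=D(J)+O(J^{-\e_0})$ for $1\le\varrho\le2$. Thus $D(J)$ converges as $J\to\infty$, and its limit is $a^\circ(n)$.

Now restrict $n$ to a finite set. As a function of $n$, each $\Sigma(J,B)$ lies within $O(J^{-\e_0})$ of the restriction of $\CH$ to this set. The same then holds for $D(J,B)$ and for $D(J)$. So $a^\circ$ agrees with an element of $\CH$ on every finite set. Since $\CH$ is finite-dimensional, $a^\circ\in\CH$.

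It remains to consider $w\ge0$, which forces $w=0$, $r=1$, and $p=0$. Let $L_0:=\Z$ with $Q(x)=6x^2$, and let $\psi_0$ be its Weil representation. The linear form $\Upsilon(\ee_{a/12}):=\frac12(\frac{12}a)$ sends the theta function of $L_0$ to $\eta$ and satisfies $\Upsilon\psi_0=\nu_\eta\Upsilon$. Replace $f$ by $f/\eta$ and $L$ by $L\oplus L_0$, keeping $P$ and the $v_i$. This preserves $d$ and $w+\frac r2$, and makes $w$ negative.

Applying $\Upsilon$ recovers the original $a(n)$. It also recovers the original $T_k(n)$. Indeed, $\Upsilon$ intertwines the two Kloosterman sums. The Kloosterman sum and the integral in \eqref{E:Tk} depend on $\delta$ and the component $\lambda_0\in L_0'$ only through $\delta':=\delta-Q(\lambda_0)$, and the integral vanishes for $\delta'\le0$. For fixed $\delta'$, the coefficients of $q^{-\delta}$ in $f/\eta$, weighted by $\Upsilon(\ee_{\lambda_0})$, add up to $c(-\delta')$. The theorem for the new data therefore implies it for the original data.
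\end{proof}

\begin{proof}[Proof of Theorem \ref{T:singlet}]
Take $f=1/\eta$, $L=\Z$, $Q(x)=Nx^2$, $P=1$, $d=1$, and $v_1=1$. Then $\kappa=0$, so Theorem \ref{T:main} (1) applies. We take the $\ee_{j/2N}$-component at the exponent $\tilde n$.

The integral in \eqref{E:Tk} is odd in $\lambda$, so we combine the classes of $\lambda$ and $-\lambda$. Those with $2\lambda\in\Z$ cancel. The other pairs are represented by $\lambda=m+\frac b{2N}$ with $0\le m<k$ and $1\le b\le N-1$, and each carries the vector $\ee_\lambda-\ee_{-\lambda}$. Differentiating \eqref{E:theta} at $z=0$ shows that the $\ee_{j/2N}$-component of $\psi(M)(\ee_\lambda-\ee_{-\lambda})$ is $\psi_{j,b}(N,M)$. Finally $\chi(M_{h,k})^{-1}=\nu_\eta(M_{h,k})\psi(M_{h,k}^{-1})$. The substitution $x\mapsto\lambda-x$ gives the stated formula.
\end{proof}

\section{Proof of Theorem \ref{T:sharp}}\label{S:5}

Here $f=\eta^{2\kappa-29}E_{14}$, $L=\Z$, $Q(x)=2x^2$, $P=1$, $d=1$, and $v_1=1$. With $\ee:=\ee_{1/4}-\ee_{-1/4}$ we have $\Theta=F_{1,2}\,\ee$. Jacobi's identity gives $\sum_{m\in L'}mq^{Q(m)}\ee_m=\frac14\eta^3\ee$. So $\chi^-$ acts on $\C\ee$ by the multiplier of $f\eta^3$, which is that of $\eta^{2\kappa-2}$.

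Put $\mu_0:=\frac{1-\kappa}{12}$. A holomorphic modular form of weight $1-\kappa$ with the conjugate multiplier, divided by $\eta^{2-2\kappa}$, is a modular function without poles. Hence $\CB$ consists of one function $u$, a multiple of $y^{(1-\kappa)/2}\,\overline{\eta^{2-2\kappa}}\,\ee$. We have
\[
\eta^{2-2\kappa}=q^{\mu_0}\big(1-(2-2\kappa)q+\cdots\big),\qquad f=q^{-\mu_0-\frac98}\big(1+(5-2\kappa)q+\cdots\big).
\]
In particular $b_u(n)\ne0$ for $n=-\mu_0$.

Apply Lemma \ref{L:block} (2) to $S_{1,B}$ with $A=1$, and let $B\to\infty$. Since $\vartheta>1-\kappa$ and $\kappa>\frac12$, the error is $o(J^{2\kappa-1})$. The power of $t$ in the main term is $\kappa-|\ell|=2\kappa-1$. So it suffices to show that $\lim_{t\to\infty}\lim_{B\to\infty}\CM_u(t)$ exists and is nonzero.

The sum $\CM_u$ has the six terms
\[
(\delta,\lambda)=(\mu_0+\tfrac18,\pm\tfrac14),\quad(\mu_0+\tfrac98,\pm\tfrac14),\quad(\mu_0+\tfrac98,\pm\tfrac34).
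\]
Formula \eqref{E:Wlimit} holds for real $t$ in place of $k$. It shows that the double limit of $W_\delta(\lambda;t,0)$ is a fixed nonzero multiple of the left-hand side of
\begin{equation}\label{E:hilbert}
\PV\int_{2x^2\le\delta}\frac{(\delta-2x^2)^\alpha}{\lambda-x}dx=\frac{\sqrt{8\pi}\,\Gamma(\alpha+1)}{\Gamma(\alpha+\frac12)}\,\lambda\int_0^1\big(\delta-2\lambda^2+2\lambda^2\xi^2\big)^{\alpha-\frac12}d\xi
\end{equation}
at $\alpha=1-\kappa$. Identity \eqref{E:hilbert} holds for $2\lambda^2<\delta$ and $\alpha>0$. For $\alpha>\frac12$ it follows from \eqref{E:laplace} with $y=0$ and the classical evaluation
\[
\PV\int_\R\frac{e^{-zx^2}}{\lambda-x}dx=2\sqrt{\pi z}\,\lambda\int_0^1e^{-z\lambda^2(1-\xi^2)}d\xi\qquad(\re z>0),
\]
and both sides are analytic in $\re\alpha>0$.

The double limit of $\CM_u(t)$ is therefore a nonzero multiple of
\[
\int_0^1\bigg((5-2\kappa)\Big(\mu_0+\frac{\xi^2}8\Big)^{\frac12-\kappa}-(2-2\kappa)\Big(\mu_0+1+\frac{\xi^2}8\Big)^{\frac12-\kappa}-3\Big(\mu_0+\frac{9\xi^2}8\Big)^{\frac12-\kappa}\bigg)d\xi .
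\]
The exponent $\frac12-\kappa$ is negative, so for $\xi>0$ the first power is strictly larger than the other two. Since $5-2\kappa=(2-2\kappa)+3$, the integral is positive. \qed

\section{Further Questions}\label{S:6}

\begin{enumerate}
\item The divergent series in Theorem \ref{T:sharp} belongs to a negative exponent $n$. For which mixed false modular forms of weight in $(\frac12,1)$ does the series converge at all positive $n$?
\item Our error terms are for fixed $n$ and fixed $f\otimes\Theta$. How many terms of the series in Theorem \ref{T:singlet} are needed, in terms of $n$ and $N$, to determine $a_{j,N}(n)$?
\item Is there an analogue of Theorem \ref{T:main} for the false-indefinite theta functions of \cite{BCN}?
\end{enumerate}

\end{document}
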